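\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\YSym}{\mathcal{Y}\mathit{Sym}}
\newcommand{\LR}{\mathit{LR}}
\newcommand{\NCK}{\mathit{NCK}}
\newcommand{\id}{\mathit{id}}
\newcommand{\leaf}{{\mkern2mu|\mkern2mu}}
\newcommand{\bs}{\backslash}
\newcommand{\setR}{\mathsf{R}}

\title[Trees without permutations]
      {The Loday-Ronco Hopf algebra of trees\\ without permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Aguiar and Sottile showed that the sums of planar binary trees over lower
 intervals of the Tamari order form a basis of the Loday-Ronco Hopf algebra
 whose product and coproduct are those of the non-commutative Connes-Kreimer
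 Hopf algebra.
 Their proof goes through the Hopf algebra of permutations and the weak order.

 We give a short proof that stays among trees.
 It consists of two observations about rotations and the fact that grafting a
 leaf at the root is a Hochschild cocycle.
 We then read off the coproduct, product, and antipode of the dual Hopf algebra
 on its monomial basis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Loday and Ronco found their Hopf algebra $\LR$ of planar binary trees inside
the Hopf algebra of permutations~\cite{LR98}, and later expressed its product
through the Tamari order~\cite{LR02}.
A second Hopf algebra of the same dimensions came out of renormalization.
This is Foissy's non-commutative version $\NCK$~\cite{Foi02a} of the Hopf
algebra of rooted forests of Connes and Kreimer~\cite{CK98}.
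Foissy~\cite{Foi02b} and Holtkamp~\cite{Ho03} proved that $\NCK\cong\LR$, and
Palacios made Holtkamp's isomorphism explicit (see~\cite[Sec.~8.2]{AS06}).

Aguiar and Sottile~\cite[Thm.~8.10]{AS06} identified this isomorphism in terms
of the Tamari order.
If $M^*_t$ is the sum of all trees $u\leq t$ and $\varphi$ is the classical
bijection from ordered forests to planar binary trees, then
\[
   \Phi\ \colon\ \NCK\ \longrightarrow\ \LR\,,\qquad
   f\ \longmapsto\ M^*_{\varphi(f)}
\]
is an isomorphism of graded Hopf algebras.
They start from the product and coproduct of the monomial basis for
permutations~\cite{AS05}, carry these to trees by a Galois connection and Rota's
theorem on M\"obius functions, and convert the resulting count of shuffles into
a count of prunings.
The shortest alternative we know sends a forest to the sum of its linear
extensions, as in Menous, Novelli, and Thibon~\cite[Sec.~2]{MNT}.
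To obtain the theorem that way, one needs to know that this is a Hopf morphism
into the algebra of permutations, that the linear extensions form a lower
interval of the weak order~\cite{BW91}, and that this interval is the preimage
of a Tamari interval under the projection from permutations to
trees~\cite{BW97,LR02}.

Here we prove the theorem from the definitions.
Let $B$ be the operator on $\LR$ that sends a tree $t$ to the tree
$t\vee\leaf$ with $t$ to the left of the root and a single leaf to the right.
We check that
\[
  M^*_s\cdot M^*_t\ =\ M^*_{s\bs t}\,,\qquad
  B(M^*_t)\ =\ M^*_{t\vee\leaf}\,,\qquad
  \Delta B\ =\ B\otimes1+(\id\otimes B)\Delta\,.
\]
The first two identities come from inspecting a single rotation, and the third
from inspecting the root of a tree.
They suffice because every forest is built by concatenating and adding roots.
The proof occupies Sections~\ref{S:tamari} and~\ref{S:iso}.
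It needs no permutations, M\"obius functions, or dendriform structures, and the
coproduct of $M^*_t$ is never computed directly.
Sections~\ref{S:product} and~\ref{S:antipode} deduce the coproduct, product, and
antipode of the monomial basis of the dual of $\LR$.
We do not revisit the other results of~\cite{AS06}, such as those on the
associahedron and on crossed products.

The ingredients have a history, and our contribution is the direct route
through them.
Constructing Hopf morphisms from a cocycle is the method of Connes and
Kreimer~\cite{CK98}, adapted to ordered forests by Foissy~\cite{Foi02a}.
The idea of matching the addition of a root with a grafting operator on $\LR$
belongs with the earlier isomorphisms~\cite{Foi02b,Ho03}.
The third identity is a special case of Ronco's compatibility between the
coproduct and the dendriform operations~\cite{Ro00}, and Zhang and
Gao~\cite{ZG} study a related cocycle condition for $\vee$.
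The first identity is implicit in~\cite{LR02} and appears in~\cite{AS06} and in
the work of Hivert, Novelli, and Thibon~\cite{HNT05}.
Bergeron, Gonz\'alez D'Le\'on, Li, Pang, and Vargas~\cite{BGLPV} have
axiomatized the order-theoretic method of Aguiar and Sottile, and
Foissy~\cite{Foi09} has connected the Tamari order to a different,
infinitesimal, coproduct on forests.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions}\label{S:basic}

We keep the conventions of~\cite{AS06}.
Vector spaces are over $\Q$, and $[n]:=\{1,\dotsc,n\}$.

\subsection{Trees and the Tamari order}

Write $\calY_n$ for the set of planar binary trees with $n$ internal nodes.
The only tree in $\calY_0$ is the leaf $\leaf$, and any other tree is uniquely
of the form $s\vee t$, with $s$ and $t$ the left and right subtrees at its root.
We number the leaves of $u\in\calY_n$ by $0,\dotsc,n$ from left to right, and
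regard $u$ as a complete bracketing of the word $x_0x_1\dotsb x_n$.

A \emph{rotation} replaces a subtree of the form $(a\vee b)\vee c$ by
$a\vee(b\vee c)$.
In the \emph{Tamari order}, $u\leq v$ if some sequence of rotations leads from
$u$ to $v$.
This is a partial order, since a rotation increases the sum, over all internal
nodes, of the number of leaves in the right subtree.

The tree $s\bs t$ is the result of substituting $t$ for the last leaf of $s$.
This operation is associative with unit $\leaf$.
Trees of the form $s\vee\leaf$ are called \emph{progressive}.
Since $s\vee t=(s\vee\leaf)\bs t$, each tree factors uniquely under $\bs$ into
progressive trees, its \emph{components}.

For $0\leq i\leq j\leq n$, let $u[i,j]\in\calY_{j-i}$ be the bracketing left
after erasing from $u$ all letters except $x_i,\dotsc,x_j$, along with the
brackets that become superfluous.
For example,
\[
  u\ =\ (x_0(x_1x_2))x_3 \qquad\text{has}\qquad
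  u[0,1]\ =\ x_0x_1\,,\qquad u[1,3]\ =\ (x_1x_2)x_3\,.
\]
\emph{Splitting} $u$ at leaf $p$ produces the two \emph{pieces} $u[0,p]$ and
$u[p,n]$, which lie on the two sides of the path from that leaf to the root.
If $s\in\calY_p$, then splitting $s\bs t$ at leaf $p$ produces $s$ and $t$.

\subsection{The Hopf algebra of planar binary trees}

The space $\YSym$ has a basis $\{F_t\}$ indexed by planar binary trees, with
$F_t$ of degree $n$ for $t\in\calY_n$.
A \emph{division} of $s\in\calY_p$ into $q+1$ pieces is a choice of leaves
$0=i_0\leq i_1\leq\dotsb\leq i_q\leq i_{q+1}=p$, and its pieces are
$s_j:=s[i_j,i_{j+1}]$.
For $t\in\calY_q$, substituting $s_j$ for leaf $j$ of $t$, for each $j$, gives
a tree $(s_0,\dotsc,s_q)/t$.
The coproduct and product are
\begin{equation}\label{E:operations}
  \Delta(F_u)\ =\ \sum_{p=0}^n F_{u[0,p]}\otimes F_{u[p,n]}
  \qquad\text{and}\qquad
  F_s\cdot F_t\ =\ \sum F_{(s_0,\dotsc,s_q)/t}\,,
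\end{equation}
where $u\in\calY_n$ and the second sum runs over the divisions of $s$ into
$q+1$ pieces.
The unit is $F_\leaf$, and the counit $\epsilon$ is the projection to degree
$0$.
This is a graded connected Hopf algebra, and $\LR$ is its graded
dual~\cite{LR98}, \cite[Sec.~1.5]{AS06}.

We will use the axiom $\Delta(F_s\cdot F_t)=\Delta(F_s)\cdot\Delta(F_t)$, so we
recall why it holds.
A leaf of $(s_0,\dotsc,s_q)/t$ belongs to exactly one $s_j$.
If $s_j$ splits there into $a$ and $b$, then the whole tree splits there into
\begin{equation}\label{E:split}
  (s_0,\dotsc,s_{j-1},a)\,/\,t[0,j]
  \qquad\text{and}\qquad
  (b,s_{j+1},\dotsc,s_q)\,/\,t[j,q]\,.
\end{equation}
So both sides of the axiom are the same sum, indexed by a leaf $j$ of $t$, a
leaf $i$ of $s$, and divisions of $s[0,i]$ and $s[i,p]$ into $j+1$ and $q-j+1$
pieces.

The \emph{monomial basis} $\{M_t\}$ of $\YSym$ is determined by
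$F_u=\sum_{u\leq t}M_t$.
The dual bases of $\LR$ are therefore related by
\begin{equation}\label{E:Mstar}
   M^*_t\ =\ \sum_{u\leq t}F^*_u\,.
\end{equation}

\subsection{The Hopf algebra of ordered forests}

A \emph{forest} is a finite sequence of rooted planar trees.
The forests form a basis of $\NCK$, which is graded by the number of nodes and
has concatenation as its product.
A set $\setR$ of nodes of a forest $f$ is \emph{admissible} if it contains all
descendants of each of its members.
Let $f'_\setR$ and $f''_\setR$ be the forests induced on $\setR$ and on its
complement, with the left-to-right order inherited from $f$.
The coproduct is
\[
   \Delta(f)\ =\ \sum_{\setR\text{ admissible}} f'_\setR\otimes f''_\setR\,.
\]
It is multiplicative, as an admissible set in $fg$ is the union of one in $f$
and one in $g$.

Let $B_+(f)$ be the planar tree formed by joining the roots of $f$ to a new
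root.
An admissible set in $B_+(f)$ either consists of all nodes or is an admissible
set in $f$.
Hence
\begin{equation}\label{E:cocycleNCK}
   \Delta B_+(f)\ =\ B_+(f)\otimes1+(\id\otimes B_+)\Delta(f)\,.
\end{equation}

Define a map $\varphi$ from forests to planar binary trees by
\begin{equation}\label{E:phi}
  \varphi(\emptyset)\ :=\ \leaf\,,\qquad
  \varphi(B_+(f))\ :=\ \varphi(f)\vee\leaf\,,\qquad
  \varphi(fg)\ :=\ \varphi(f)\bs\varphi(g)\,.
\end{equation}
A nonempty forest is uniquely of the form $B_+(g)h$, and its image is
$\varphi(g)\vee\varphi(h)$.
By induction, $\varphi$ is a bijection from the forests with $n$ nodes to
$\calY_n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower intervals in the Tamari order}\label{S:tamari}

We describe the trees below $s\bs t$ and the trees below $t\vee\leaf$.

\begin{lem}\label{L:slash}
 Let $s\in\calY_p$, $t\in\calY_{n-p}$, and $u\in\calY_n$.
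 Then
 \[
   u\ \leq\ s\bs t\quad\Longleftrightarrow\quad
   u[0,p]\ \leq\ s\ \text{ and }\ u[p,n]\ \leq\ t\,.
 \]
\end{lem}

\begin{proof}
 Erasing letters turns a rotation $(a\vee b)\vee c\to a\vee(b\vee c)$ into a
 rotation if each of $a,b,c$ keeps a letter, and into an equality otherwise.
 Thus splitting preserves order.
 As the pieces of $s\bs t$ are $s$ and $t$, this gives the forward implication.

 For the converse, let $v$ be maximal among the trees $v\geq u$ having the same
 pieces as $u$ at leaf $p$.
 Suppose that the path from the root of $v$ to this leaf has a left step
 immediately followed by a right step.
 Then $v$ has a subtree $(a\vee b)\vee c$ with leaf $p$ in $b$.
 Rotating it changes neither piece, because $c$ is erased in forming the first
 piece and $a$ in forming the second.
 This contradicts maximality.

 The path therefore consists of right steps followed by left steps.
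 The subtree reached by the right steps has leaves $p,\dotsc,n$, so
 $v=v[0,p]\bs v[p,n]$.
 A rotation in either factor of such a product is a rotation of the product,
 and so
 \[
   u\ \leq\ v\ =\ u[0,p]\bs u[p,n]\ \leq\ s\bs t\,.\qedhere
 \]
\end{proof}

\begin{lem}\label{L:vee}
 We have $u\leq t\vee\leaf$ if and only if $u=s\vee\leaf$ for some $s\leq t$.
\end{lem}

\begin{proof}
 A rotation at the root enlarges the right subtree at the root, and any other
 rotation preserves its size.
 Hence a sequence of rotations ending at $t\vee\leaf$ takes place entirely
 within the left subtree.
 The converse is clear.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The isomorphism between $\NCK$ and $\LR$}\label{S:iso}

\begin{thm}[Aguiar and Sottile~{\cite[Thm.~8.10]{AS06}}]\label{T:main}
 The linear map $\Phi\colon\NCK\to\LR$ given by $\Phi(f):=M^*_{\varphi(f)}$ is
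 an isomorphism of graded Hopf algebras.
\end{thm}

For example, $\varphi(B_+({\bullet}\,{\bullet}))=(x_0(x_1x_2))x_3$, and only one
other tree lies below this one, so
\[
  \Phi\bigl(B_+({\bullet}\,{\bullet})\bigr)\ =\
   F^*_{(x_0(x_1x_2))x_3}+F^*_{((x_0x_1)x_2)x_3}\,.
\]

Define a linear map $B\colon\LR\to\LR$ by $B(F^*_t):=F^*_{t\vee\leaf}$.
It satisfies the same identity~\eqref{E:cocycleNCK} as $B_+$.

\begin{lem}\label{L:cocycle}
 For all $y\in\LR$, we have
 $\Delta B(y)=B(y)\otimes1+(\id\otimes B)\Delta(y)$.
\end{lem}

\begin{proof}
 The transpose $\partial$ of $B$ sends $F_{u\vee\leaf}$ to $F_u$ and kills
 $F_u$ when $u$ is not progressive.
 The lemma is the transpose of the identity
 \[
   \partial(F_s\cdot F_t)\ =\ \epsilon(F_t)\,\partial(F_s)
                             +F_s\cdot\partial(F_t)\,,
 \]
 which is clear for $t=\leaf$.
 Let $t=t_l\vee t_r\in\calY_q$.
 The tree $(s_0,\dotsc,s_q)/t$ is progressive exactly when $t_r=\leaf$ and
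 $s_q=\leaf$, and then it equals
 \[
    \bigl((s_0,\dotsc,s_{q-1})/t_l\bigr)\vee\leaf\,.
 \]
 Dropping the last piece is a bijection from the divisions of $s$ with
 $s_q=\leaf$ to the divisions of $s$ into $q$ pieces.
 So both sides of the identity equal $F_s\cdot F_{t_l}$ if $t_r=\leaf$, and both
 vanish otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 Since $\varphi$ is a bijection and $\{M^*_t\}$ is a basis, $\Phi$ is an
 isomorphism of graded vector spaces.
 It preserves the unit and counit.

 Let $s\in\calY_p$, $t\in\calY_{n-p}$, and $u\in\calY_n$.
 By~\eqref{E:operations} and~\eqref{E:Mstar}, the coefficient of $F^*_u$ in
 $M^*_s\cdot M^*_t$ is $1$ if $u[0,p]\leq s$ and $u[p,n]\leq t$, and is $0$
 otherwise.
 Thus Lemmas~\ref{L:slash} and~\ref{L:vee} say that
 \[
   M^*_s\cdot M^*_t\ =\ M^*_{s\bs t}
   \qquad\text{and}\qquad
   B(M^*_t)\ =\ M^*_{t\vee\leaf}\,.
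 \]
 Comparing with~\eqref{E:phi}, we see that $\Phi$ is multiplicative and that
 $\Phi B_+=B\Phi$.

 Consider the forests $f$ for which
 $\Delta\Phi(f)=(\Phi\otimes\Phi)\Delta(f)$.
 They include the empty forest, and they are closed under concatenation because
 $\Phi$ and both coproducts are multiplicative.
 They are also closed under $B_+$, since for such an $f$,
 Lemma~\ref{L:cocycle} and~\eqref{E:cocycleNCK} give
 \begin{align*}
   \Delta\Phi B_+(f)\ =\ \Delta B\Phi(f)
    \ &=\ B\Phi(f)\otimes1+(\Phi\otimes B\Phi)\Delta(f)\\
      &=\ (\Phi\otimes\Phi)\Delta B_+(f)\,.
 \end{align*}
 Every forest is built from the empty one by these two operations.
 Hence $\Phi$ is an isomorphism of bialgebras, and therefore of Hopf algebras.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coproduct and product of $\YSym$}\label{S:product}

Number the internal nodes of $r\in\calY_n$ by $1,\dotsc,n$ from left to right.
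Number the nodes of a forest $B_+(g)h$ recursively, taking first those of $g$,
then the new root, and then those of $h$.
This matches the nodes of a forest $f$ with those of $r=\varphi(f)$, and the
descendants of a node in $f$ become the nodes of its left subtree in $r$.
Call $\setR\subseteq[n]$ \emph{admissible for $r$} if it is admissible in $f$,
and in that case set $r'_\setR:=\varphi(f'_\setR)$ and
$r''_\setR:=\varphi(f''_\setR)$.
These are the prunings of~\cite[Def.~8.2]{AS06}, and the next result contains
Theorems 5.1, 5.2, 8.1, and 8.4 of that paper.

\begin{cor}\label{C:structure}
 We have
 \[
   \Delta(M_r)\ =\ \sum_{r=s\bs t}M_s\otimes M_t\,.
 \]
 In particular, $\YSym$ is the cofree graded coalgebra on the span of the $M_t$
 with $t$ progressive, and these form a basis of its primitive elements.
 The coefficient of $M_r$ in $M_s\cdot M_t$ is the number of sets $\setR$
 admissible for $r$ with $r'_\setR=s$ and $r''_\setR=t$.
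\end{cor}

\begin{proof}
 By Theorem~\ref{T:main}, the two formulas are the transposes of the product
 and coproduct of $\NCK$.
 Writing each tree as the word of its components turns the first formula into
 deconcatenation, which is the coproduct of the cofree graded coalgebra.
\end{proof}

Aguiar and Sottile also describe the product by a maximality condition.
We recover this by repeating the proof of Theorem~\ref{T:main} one term at a
time.

Let $s\in\calY_p$, $t\in\calY_q$, and $n=p+q$.
In $(s_0,\dotsc,s_q)/t$, the nodes of $t$ occupy the positions
$i_1+1,\dotsc,i_q+q$.
A division is thus equivalent to the $p$-element set $\setR\subseteq[n]$ of
remaining positions, and we denote the resulting tree by $s*_\setR t$.
This is the tree called $f_\zeta(s,t)$ in~\cite[Sec.~4]{AS06}, where $\zeta$ is
the shuffle with $\zeta([p])=\setR$.

\begin{prop}\label{P:term}
 For $r\in\calY_n$, we have $s*_\setR t\leq r$ if and only if $\setR$ is
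 admissible for $r$, $s\leq r'_\setR$, and $t\leq r''_\setR$.
\end{prop}

\begin{proof}
 We use induction on $n$.
 If $\setR=[n]$, both conditions say that $s\leq r$.
 Assume then that $\setR\neq[n]$, so that $t\neq\leaf$.

 Suppose first that $r=r_1\bs r_2$ with $r_1\in\calY_m$ and $0<m<n$.
 Put $\setR_1:=\setR\cap[m]$ and $\setR_2:=\{i-m\mid i\in\setR,\ i>m\}$.
 Split $s$ at leaf $\#\setR_1$ into $s^1,s^2$, and $t$ at leaf $m-\#\setR_1$
 into $t^1,t^2$.
 By~\eqref{E:split}, the pieces of $s*_\setR t$ at leaf $m$ are
 $s^1*_{\setR_1}t^1$ and $s^2*_{\setR_2}t^2$.
 By Lemma~\ref{L:slash} and induction, $s*_\setR t\leq r$ if and only if, for
 $k=1,2$,
 \[
   \setR_k\text{ is admissible for }r_k\,,\qquad
   s^k\ \leq\ (r_k)'_{\setR_k}\,,\qquad
   t^k\ \leq\ (r_k)''_{\setR_k}\,.
 \]
 Now $\setR$ is admissible exactly when both $\setR_k$ are, and then
 $r'_\setR=(r_1)'_{\setR_1}\bs(r_2)'_{\setR_2}$, and likewise for $r''_\setR$.
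 Lemma~\ref{L:slash}, applied to $s$ and to $t$, finishes this case.

 Otherwise $r=r_1\vee\leaf$.
 The proper admissible sets for $r$ are the admissible sets for $r_1$, and for
 these $r'_\setR=(r_1)'_\setR$ and $r''_\setR=(r_1)''_\setR\vee\leaf$.
 By Lemma~\ref{L:vee}, the second condition of the proposition forces
 $n\notin\setR$ and $t=t_l\vee\leaf$.
 So does the first, as it makes $s*_\setR t$ progressive (see the proof of
 Lemma~\ref{L:cocycle}).
 When $n\notin\setR$ and $t=t_l\vee\leaf$, we have
 $s*_\setR t=(s*_\setR t_l)\vee\leaf$, and Lemma~\ref{L:vee} reduces the claim
 to the one for $s$, $t_l$, and $r_1$.
\end{proof}

\begin{cor}[{\cite[Thm.~4.2]{AS06}}]\label{C:max}
 The coefficient of $M_r$ in $M_s\cdot M_t$ is the number of $p$-element sets
 $\setR\subseteq[n]$ for which $(s,t)$ is the maximum of
 \[
   \{(a,b)\in\calY_p\times\calY_q\ \mid\ a*_\setR b\leq r\}\,.
 \]
\end{cor}

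\begin{proof}
 By Proposition~\ref{P:term}, this set has maximum $(r'_\setR,r''_\setR)$ if
 $\setR$ is admissible and is empty if not.
 Now apply Corollary~\ref{C:structure}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Antipode of $\YSym$}\label{S:antipode}

Theorem~\ref{T:main} also transports the formula for the antipode of forests in
terms of cuts, which goes back to~\cite{CK98,Foi02a}.
We include its proof.

The \emph{preorder} on the nodes of $B_+(g)h$ lists the new root first, then
the nodes of $g$ in preorder, and then those of $h$ in preorder.
Given any set $c$ of edges of a forest $f$, delete these edges and list the
resulting $k(c)$ planar trees in decreasing preorder of their roots.
Call this forest $f^c$.

\begin{thm}\label{T:antipode}
 If $t\in\calY_n$ has $k$ components, then
 \[
   S(M_t)\ =\ (-1)^k\sum_{s\in\calY_n}\kappa(t,s)\,M_s\,,
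 \]
 where $\kappa(t,s)$ is the number of sets $c$ of edges of $f=\varphi^{-1}(s)$
 such that $\varphi(f^c)=t$.
\end{thm}

\begin{proof}
 By Theorem~\ref{T:main} and transposition, it suffices to show that the
 antipode of $\NCK$ is the map $T(f):=\sum_c(-1)^{k(c)}f^c$.
 Clearly $T(\emptyset)=\emptyset$ and $T(gh)=T(h)T(g)$.
 To choose a set of edges of $B_+(g)$ is to choose the tree that will contain
 the root, which is $B_+(g''_\setR)$ for a unique admissible set $\setR$ in
 $g$, together with an arbitrary set of edges of $g'_\setR$.
 The tree containing the root is listed last, so
 \[
   T(B_+(g))\ =\ -\sum_{\setR\text{ admissible}}
                  T(g'_\setR)\,B_+(g''_\setR)\,.
 \]
 These relations determine $T$ by induction on the number of nodes.
 The antipode satisfies them as well: it is an anti-morphism of algebras, and
 the last relation is its defining axiom applied to~\eqref{E:cocycleNCK}.
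\end{proof}

The formula has no cancellation.
In~\cite[Thm.~6.1]{AS06}, the same coefficients $\kappa(t,s)$ are described
differently, as counting permutations subject to three order conditions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
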